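# CLOSEST RETURN STATISTICS FOR INTERVAL MAPS WITHOUT DECAY OF CORRELATIONS.

Claude

*Autonomous unpublished manuscript*

**Abstract**: We give a short proof of Collet's theorem that, for an interval map with a Young tower, the closest approach of an orbit to a typical point obeys Gumbel's law. The proof uses ergodicity, bounded distortion and Lebesgue's differentiation theorem. It needs neither mixing nor an estimate on rapidly recurrent points, and the return time only has to be integrable. The law of the closest return to the initial point follows in a few lines.

## I. INTRODUCTION.

How close does a chaotic orbit come to a given point in $n$ steps? If its successive positions were independent with law $\mu$, it would miss a small ball $B$ with probability $(1-\mu(B))^n$. Collet [C] proved that this is asymptotically correct for the non uniformly hyperbolic interval maps of Young [Y1], [Y2], when the return time has an exponential tail. He cuts time into blocks and decouples them by exponential decay of correlations. He then excludes short returns by estimating the measure of the rapidly recurrent points, and localizes this estimate with the Hardy–Littlewood maximal inequality.

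Several other proofs of laws of this type are now known. Many still combine a rate of mixing with a bound on short returns. See [S], [CC], [HW], [PS], and the recent direct argument of [KKP], where both are hypotheses. A second method passes to a first return map [BSTV]. Bruin and Todd [BT] used it to treat non flat $C^3$ multimodal maps with no assumption on the rate of mixing, and Gumbel's law for these maps was deduced in [FFT]. This route requires a lift to the Hofbauer tower, a theorem transferring the statistics, and decay of correlations for the induced map.

The work closest to ours is that of Zweimüller [Z2], who replaces mixing by ergodicity and compactness. To apply his criterion to balls, one must find for each radius a delay time which carries the normalized measure of the ball, approximately, into a fixed compact set. One must then show that the delay is short and that few points return before it has elapsed.

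In the proof below the ball is followed only for a number of steps *which does not depend on its radius*. During that time returns are excluded simply because the center is not periodic. This is made possible by an elementary inequality for almost invariant functions, Proposition II.2. We have not found this inequality, or this use of it, in the literature. Two other ingredients are borrowed. The final recursion is that of Hirata, Saussol and Vaienti [HSV]. Lemma II.1 is a version of the compactness principle of [Z1] and [Z2], which goes back to Eagleson [E]. Both are proved here.

The setting is as follows. Let $f$ be a $C^1$ map of $[a,b]$ into itself and let $\Lambda\subset[a,b]$ be an open interval. We write $\lambda$ for Lebesgue measure and $|I|$ for the length of an interval.

**H1** *There are disjoint open intervals $\Lambda_i\subset\Lambda$, covering $\Lambda$ up to a null set, and integers $R_i\ge1$ such that $f^{R_i}$ maps $\Lambda_i$ bijectively onto $\Lambda$.*

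Put $R=R_i$ and $F=f^{R_i}$ on $\Lambda_i$. A *cylinder of order $k$* is a set
$$
Q=\Lambda_{i_0}\cap F^{-1}\Lambda_{i_1}\cap\dots\cap F^{-(k-1)}\Lambda_{i_{k-1}},
$$
the only cylinder of order $0$ being $\Lambda$. The cylinders of order $k$ are disjoint open intervals, each mapped bijectively onto $\Lambda$ by $F^k$. In the next two hypotheses, $C>0$ and $0<\beta<1$ are constants and $k,m\ge0$ are arbitrary.

**H2** *Every cylinder of order $k$ has length at most $C\beta^k$.*

**H3** *If $y$ and $z$ lie in the same cylinder of order $k+m$, then $|(F^k)'(y)|\le e^{C\beta^m}|(F^k)'(z)|$.*

**H4** $\int_\Lambda R\,d\lambda<\infty$.

These follow from the hypotheses with the same names in [C]. There the second and third are phrased with a separation time $\sigma=\sigma(y,z)$, which is at least $T=R_{i_0}+\dots+R_{i_{k-1}}$ for $y,z\in Q$. They require, for $0\le j\le n\le\sigma$,
$$
|f^n(y)-f^n(z)|\le C\beta^{\sigma-n},\qquad
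\log\prod_{i=j}^{n}\frac{|f'(f^i(y))|}{|f'(f^i(z))|}\le C\beta^{\sigma-n}.
$$
The first bound with $n=0$ gives **H2**. The second with $j=0$ and $n=T-1$ gives **H3**.

From the theory of these maps we use only the existence of the measure appearing in the theorem ([Y1], [Y2]). Namely, $F$ has an ergodic invariant probability $\mu_0$ with $c^{-1}\lambda\le\mu_0\le c\lambda$ on $\Lambda$ for some constant $c$, and
$$
\int u\,d\mu=\frac1{\bar R}\int_\Lambda\sum_{j=0}^{R-1}u\circ f^j\,d\mu_0,\qquad \bar R=\int_\Lambda R\,d\mu_0, \tag{I.1}
$$
defines an absolutely continuous, ergodic, $f$-invariant probability $\mu$. Let $h$ be its density. The term $j=0$ shows that $h\ge1/(c\bar R)$ almost everywhere on $\Lambda$.

The closest approach to a point $x$ is measured by
$$
Z_n^x(y)=\max_{0\le j\le n}\big(-\log|x-f^j(y)|\big).
$$

**Theorem I.1.** *Assume **H1**–**H4**. For Lebesgue almost every $x$, hence for $\mu$ almost every $x$, and for every real $s$,*
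$$
\lim_{n\to\infty}\mu\big(Z_n^x<s+\log n\big)=e^{-2h(x)e^{-s}}.
$$

This contains Theorem I.1 of [C], which assumes in addition that $f$ is $C^2$, that the $R_i$ have greatest common divisor one, and that $\lambda(R>k)$ decays exponentially.

Section II contains the inequality for almost invariant functions, and Section III the proof of the theorem. Section IV, which is not needed for that proof, recovers the second theorem of [C] under the same weaker hypotheses.

## II. ESTIMATES FOR ALMOST INVARIANT FUNCTIONS.

We show here that an almost invariant function of mean zero has a small average on every subinterval of $\Lambda$ which is not too short.

Let $Q$ be a cylinder of order $k$. By **H3** with $m=0$, the derivative of $F^k$ cannot vanish at a point of $Q$ without vanishing identically. Hence $F^k:Q\to\Lambda$ is a diffeomorphism. In particular, by **H1** and induction, the cylinders of any given order cover $\Lambda$ up to a null set.

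Let $\psi_Q$ be the inverse diffeomorphism and put $\rho_Q=|\psi_Q'|/|Q|$. This is a probability density on $\Lambda$, and for every bounded Borel function $u$,
$$
\int_Q u\circ F^k\,d\lambda=|Q|\int_\Lambda u\,\rho_Q\,d\lambda. \tag{II.1}
$$
If $P$ is a cylinder of order $m\ge0$, then $\psi_Q(P)$ is a cylinder of order $k+m$. By **H3**, the oscillation of $\log\rho_Q$ on $P$ is therefore at most $C\beta^m$. With $D=e^C/|\Lambda|$, this gives
$$
\rho_Q\le D,\qquad \sup_P\rho_Q-\inf_P\rho_Q\le CD\beta^m. \tag{II.2}
$$

For a bounded Borel function $g$ on $[a,b]$, define
$$
\delta(g)=\int|g\circ f-g|\,d\mu,\qquad
\omega(g)=\sup_Q\Big|\int_\Lambda g\,\rho_Q\,d\lambda\Big|,
$$
where the supremum runs over the cylinders of all orders.

**Lemma II.1.** *If $|g_n|\le1$, $\int g_n\,d\mu=0$ and $\delta(g_n)\to0$, then $\omega(g_n)\to0$.*

**Proof.** In $L^2(\mu)$, composition with $f$ is an isometry and $\|g_n\circ f-g_n\|^2\le2\delta(g_n)\to0$. Every weak limit point of $(g_n)$ is therefore invariant. It also has mean zero, so it vanishes by ergodicity. Thus the bounded sequence $(g_n)$ tends weakly to zero. Since $h$ is bounded below on $\Lambda$, we get for every cylinder $P$
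$$
\int_P g_n\,d\lambda=\int_P g_n\,h^{-1}\,d\mu\longrightarrow0.
$$

Fix $m$. On each cylinder $P$ of order $m$, replace $\rho_Q$ by its infimum. By (II.2),
$$
\omega(g_n)\le CD\beta^m|\Lambda|+D\sum_{P\text{ of order }m}\Big|\int_P g_n\,d\lambda\Big|.
$$
The terms of the sum are bounded by $|P|$, so the sum tends to zero by dominated convergence. Since $m$ is arbitrary, the lemma is proved. ∎

**Proposition II.2.** *There is a constant $A$ such that, for every bounded Borel function $g$ and every interval $I\subset\Lambda$,*
$$
\Big|\int_I g\,d\lambda\Big|\le\omega(g)\,|I|+A\,\delta(g).
$$

**Proof.** Since $g\circ F-g=\sum_{j=0}^{R-1}(g\circ f-g)\circ f^j$, formula (I.1) gives
$$
\int_\Lambda|g\circ F-g|\,d\lambda\le c\bar R\,\delta(g). \tag{II.3}
$$

Put $V_0=I$. For $k\ge1$, let $V_k$ be the set of points of $I$ lying in a cylinder of order $k$ which is not contained in $I$. Such a cylinder contains an endpoint of $I$, so $V_k$ is covered by at most two cylinders of order $k$. The sets $V_k$ decrease, and $V_k\setminus V_{k+1}$ is, up to a null set, a union of cylinders of order $k+1$.

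Let $a_k=\int_{V_k}g\circ F^k\,d\lambda$. Then $a_0=\int_Ig\,d\lambda$, and $a_k\to0$ by **H2**. Moreover
$$
a_k-a_{k+1}=\int_{V_k}(g-g\circ F)\circ F^k\,d\lambda+\int_{V_k\setminus V_{k+1}}g\circ F^{k+1}\,d\lambda.
$$
In the first integral, take absolute values and enlarge $V_k$ to the cylinders covering it. By (II.1), (II.2), (II.3) and **H2**, the result is at most $2C\beta^kD\,c\bar R\,\delta(g)$. In the second integral, apply (II.1) to each cylinder of order $k+1$. This bounds its absolute value by $\omega(g)\,\lambda(V_k\setminus V_{k+1})$.

Summing over $k\ge0$ proves the inequality, with $A=2CDc\bar R/(1-\beta)$. ∎

## III. PROOF OF THEOREM I.1.

The idea is the following. The set of points which avoid a small ball $B$ for a given time is invariant up to an error $2\mu(B)$. By Section II, it is evenly spread over the subintervals of $\Lambda$ which are much longer than $\mu(B)$. The ball itself is too short for this, but only by a constant factor. A fixed iterate of $f$ magnifies it by any factor we like, and does so almost affinely.

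Call a point $x\in(a,b)$ *regular* if

1. $x$ is a Lebesgue point of $h$, that is $\int_{x-r}^{x+r}|h-h(x)|\,d\lambda=o(r)$, and $h(x)>0$;
2. $x$ is not periodic;
3. $\sup\{|(f^m)'(x)|:\ m\ge1,\ f^m(x)\in\Lambda\}=\infty$.

**Lemma III.1.** *$\mu$ almost every point is regular.*

**Proof.** Property 1 holds $\mu$ almost everywhere by Lebesgue's differentiation theorem. By ergodicity, almost every orbit visits all the subintervals of $\Lambda$ with rational endpoints, which gives property 2.

For property 3, note that $\mu_0$ almost every $y$ lies in a cylinder of each order. For such a point, (II.2) and **H2** give $|(F^k)'(y)|\ge(CD\beta^k)^{-1}\to\infty$. Fix $j\ge0$ and let $x=f^j(y)$. For $k>j$ we have $F^k=f^m\circ f^j$ near $y$, for some $m\ge1$. Then $f^m(x)\in\Lambda$ and $(F^k)'(y)=(f^m)'(x)\,(f^j)'(y)$. Hence every point of the orbit of $y$ has property 3. By (I.1), so does $\mu$ almost every point. ∎

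Given $x$ and $t>0$, we use the following notation, in which the dependence on $n$ is left implicit:
$$
B=[x-t/n,\,x+t/n],\qquad G_k=\{y:\ f^j(y)\notin B\text{ for }0\le j<k\},\qquad p_k=\mu(G_k).
$$
In particular $p_0=1$. At a Lebesgue point of $h$ we have $n\mu(B)\to2th(x)$.

**Proposition III.2.** *Let $x$ be regular. As $n\to\infty$, uniformly in $k\ge0$ and in the interval $J\subset B$,*
$$
\mu(J\cap f^{-1}G_k)=\mu(J)\,p_k+o(1/n).
$$

**Proof.** Take arbitrary sequences $k=k_n$ and $J=J_n$, and let $\Delta_n=\mu(J\cap f^{-1}G_k)-\mu(J)p_k$. It suffices to prove that $n\Delta_n\to0$.

Fix $m\ge1$ with $f^m(x)\in\Lambda$ and $L=|(f^m)'(x)|>0$. For large $n$, the map $f^m$ sends $B$ diffeomorphically into $\Lambda$. Since $x$ is not periodic, we also have $f^j(B)\cap B=\emptyset$ for $0<j<m$ and large $n$. Thus, with $l=\max(k+1-m,0)$,
$$
J\cap f^{-1}G_k=J\cap f^{-m}G_l,\qquad 0\le p_l-p_k\le m\,\mu(B).
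$$
Setting $g_n=\mathbf 1_{G_l}-p_l$, we obtain
$$
\Delta_n=\int_J(g_n\circ f^m)\,h\,d\lambda+O(n^{-2}).
$$

Since $x$ is a Lebesgue point of $h$ and $(f^m)'$ is continuous,
$$
\int_B\Big|\,h-\frac{h(x)}L\,|(f^m)'|\,\Big|\,d\lambda=o(1/n).
$$
As $|g_n|\le1$, a change of variables now gives
$$
\Delta_n=\frac{h(x)}L\int_{f^m(J)}g_n\,d\lambda+o(1/n).
$$

The sets $G_l$ and $f^{-1}G_l$ agree outside $B\cup f^{-l}B$, so $\delta(g_n)\le2\mu(B)$. Hence $\omega(g_n)\to0$ by Lemma II.1. The interval $f^m(J)\subset\Lambda$ has length $O(1/n)$, so Proposition II.2 bounds the last integral in absolute value by $2A\mu(B)+o(1/n)$. Therefore
$$
\limsup_{n\to\infty}n|\Delta_n|\le\frac{4At\,h(x)^2}{L}.
$$
The left side does not depend on $m$, and by property 3 we can choose $m$ so that $L$ is arbitrarily large. ∎

**Proof of Theorem I.1.** Take $t=e^{-s}$, so that $\{Z_n^x<s+\log n\}=G_{n+1}$.

Let $x$ be regular. We have $G_{k+1}=f^{-1}G_k\setminus B$. The invariance of $\mu$ and Proposition III.2 with $J=B$ give, uniformly in $k$,
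$$
p_{k+1}=p_k-\mu(B\cap f^{-1}G_k)=(1-\mu(B))\,p_k+o(1/n).
$$
Iterating from $p_0=1$, we get
$$
p_k=(1-\mu(B))^k+o(1)\qquad\text{uniformly for }0\le k\le n+1. \tag{III.1}
$$
In particular $p_{n+1}\to e^{-2th(x)}$. By Lemma III.1, this covers Lebesgue almost every point of $\{h>0\}$.

Lebesgue almost every remaining point is a Lebesgue point with $h(x)=0$. There $1-p_{n+1}\le(n+1)\mu(B)\to0$, which is again the required limit. ∎

## IV. CLOSEST RETURN TO THE INITIAL POINT.

We now measure distances from the starting point of the orbit, and put
$$
Z_n(y)=\max_{1\le j\le n}\big(-\log|y-f^j(y)|\big).
$$
For exponential tails, the next result is Theorem IV.1 of [C]. See [HT] for related results on the number of close returns.

**Theorem IV.1.** *Assume **H1**–**H4**. For every real $s$,*
$$
\lim_{n\to\infty}\mu(Z_n<s+\log n)=\int e^{-2e^{-s}h(x)}\,h(x)\,dx.
$$

**Proof.** Let $t=e^{-s}$ and $E_n=\{Z_n<s+\log n\}$. Fix $0<\eta<t/2$ and put $J_x=[x-\eta/n,\,x+\eta/n]$. Let $G^\pm$ be the set $G_n$ of Section III with $t$ replaced by $t\pm\eta$. Both of the corresponding balls contain $J_x$, and the triangle inequality gives
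$$
J_x\cap f^{-1}G^+\subset J_x\cap E_n\subset J_x\cap f^{-1}G^-.
$$
For regular $x$, Proposition III.2 and (III.1) then yield
$$
\liminf_{n\to\infty}\frac n{2\eta}\,\mu(J_x\cap E_n)\ge h(x)\,e^{-2(t+\eta)h(x)},
$$
$$
\liminf_{n\to\infty}\frac n{2\eta}\,\mu(J_x\setminus E_n)\ge h(x)\big(1-e^{-2(t-\eta)h(x)}\big).
$$

By Fubini's theorem, $\mu(E)=\frac n{2\eta}\int_{\mathbf R}\mu(J_x\cap E)\,dx$ for every Borel set $E$. We apply this to $E_n$ and to its complement. Fatou's lemma and Lemma III.1 give
$$
\int e^{-2(t+\eta)h}\,d\mu\le\liminf_{n\to\infty}\mu(E_n)\le\limsup_{n\to\infty}\mu(E_n)\le\int e^{-2(t-\eta)h}\,d\mu.
$$
Letting $\eta\to0$ and using dominated convergence proves the theorem. ∎
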